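\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}[1]{\mathbb M_{#1}(\mathbb C)}
\newcommand{\U}{\mathrm U}
\newcommand{\wt}{\widetilde}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Pauli matrices and non-stability for product groups]
{Pauli matrices and a short proof of \\ non-stability for products of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ioana's theorem that $\mathbb F_k\times\mathbb F_m$ is not flexibly Hilbert-Schmidt stable for $k,m\geq 2$, and of its consequence for almost commuting matrices. The counterexample consists of four explicit unitaries, and the proof is entirely finite dimensional. The obstruction is that the Pauli matrices $x_j$ and $z_l$ commute for most pairs $(j,l)$, but anticommute when $j=l$.
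\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Rosenthal \cite{Ro69} asked whether two matrices with a small commutator can be moved slightly so that they commute. We are interested in estimates which do not depend on the dimension, for the norm $\|x\|_2=\tau(x^*x)^{1/2}$, where $\tau=\frac1d\mathrm{Tr}$ is the normalized trace of $\M d$. For normal contractions the answer is positive (see \cite{Gl10}, and the introduction of \cite{Io21} for the history). Ioana showed that it is negative for general contractions if commutation with the adjoint is required as well.

\begin{main}[\cite{Io21}]\label{acm}
There are $c>0$ and a sequence of pairs of contractions $A_n,B_n\in\M{d_n}$ such that $\|[A_n,B_n]\|_2+\|[A_n,B_n^*]\|_2\rightarrow 0$, while $\|A_n-A'\|_2+\|B_n-B'\|_2\geq c$ for all $n$ and all $A',B'\in\M{d_n}$ with $[A',B']=[A',B'^*]=0$.
\end{main}

He deduced this from a theorem on group stability, whose statement uses the following notion of Becker and Lubotzky \cite{BL18}. For $N\geq d$, we identify $\M d$ with the corner $p\M Np$, where $p$ is the projection onto $\mathbb C^d\subset\mathbb C^N$. We extend the norm $\|\cdot\|_2$ from this corner to $\M N$ by setting $\|x\|_{2,d}=(\frac1d\mathrm{Tr}(x^*x))^{1/2}$.

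\begin{definition}
Let $\Gamma$ be a countable group. Maps $\varphi_n:\Gamma\rightarrow\U(d_n)$ form an {\it asymptotic homomorphism} if $\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|_2\rightarrow0$ for all $g,h\in\Gamma$. We say that $\Gamma$ is {\it flexibly HS-stable} if every such sequence admits homomorphisms $\rho_n:\Gamma\rightarrow\U(N_n)$ with $N_n\geq d_n$, $N_n/d_n\rightarrow 1$ and $\|\varphi_n(g)-p_n\rho_n(g)p_n\|_{2,d_n}\rightarrow 0$ for all $g\in\Gamma$. Here $p_n$ is the projection onto $\mathbb C^{d_n}$.
\end{definition}

\begin{main}[\cite{Io21}]\label{groups}
If $k,m\geq 2$, then $\mathbb F_k\times\mathbb F_m$ is not flexibly HS-stable.
\end{main}

The purpose of this note is to give a simple proof of these theorems. Both follow in a few lines from the next statement.

\begin{main}\label{explicit}
Let $n\geq 3$ be odd and $d=n^22^n$. The unitaries $U_1,U_2,V_1,V_2\in\U(d)$ of Construction \ref{constr} have the following properties.
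\begin{enumerate}
\item $\|[U_r,V_s]\|_2\leq 2/\sqrt n$ for $r,s\in\{1,2\}$.
\item If $N\geq d$ and $\wt U_1,\wt U_2,\wt V_1,\wt V_2\in\U(N)$ satisfy $[\wt U_r,\wt V_s]=0$ for $r,s\in\{1,2\}$, then
$$\max_{r=1,2}\max\big\{\|\wt U_r-U_r\|_{2,d},\ \|\wt V_r-V_r\|_{2,d}\big\}\geq\frac1{3000}.$$
\end{enumerate}
\end{main}

Let us recall the earlier proofs. In \cite{Io21}, stability of $\mathbb F_2\times\mathbb F_2$ is first upgraded to an averaged form of stability for families of any size. This uses quantum expanders \cite{Ha07} and perturbation results for subalgebras, proved through Jones' basic construction. The averaged statement is then refuted by means of a malleable deformation and two incompatible dimension estimates. Rank two and flexibility each need a further argument.

Recently, Roydor \cite{Ro26}, Ioana \cite{Io26} and Ma \cite{Ma26} proved that $\mathrm C^*(\mathbb F_2\times\mathbb F_2)$ fails the local lifting property. Their estimates exclude approximation by compressions of arbitrary representations. They therefore give new proofs of Theorem \ref{groups}, directly for $k,m\geq3$ in \cite{Ro26,Io26} and for $k,m\geq 2$ in \cite{Ma26}. The last is the shortest earlier proof that we know. All three keep the expanders and a version of the deformation. They pass to the standard form of a von Neumann algebra, show that a certain vector is concentrated on Walsh functions of low degree, and then prove that this is impossible.

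Our proof of Theorems \ref{acm}--\ref{explicit} needs no deformation, no degree or dimension estimate, no perturbation theory for subalgebras and no standard form. The spectral gap that we use is proved from scratch. In Section \ref{last} we show that the same method also gives the operator norm refinement in \cite[Remark 1.8]{Io21} and, once standard forms are allowed, the failure of the local lifting property.

\subsection*{Comments on the proof of Theorem \ref{explicit}}
Let $X_j,Z_j$ be the two real Pauli matrices acting on the $j$-th of $n$ qubits. We let $U_2$ apply $X_j$, where $j$ is read from an auxiliary copy of $\mathbb C^n$, and we let $V_2$ apply $Z_l$, where $l$ is read from a second copy. The two indices agree with probability $\frac1n$, so $U_2$ and $V_2$ almost commute.

A spectral gap on the first copy of $\mathbb C^n$ ensures that any matrix which almost commutes with $U_1,U_2$ almost commutes with most of the $X_j$. Suppose that exactly commuting approximants exist, and let $P$ be the $*$-algebra generated by $\wt U_1,\wt U_2$. Averaging over the unitary group of the commutant $P'$ shows that most $X_j$ are close to $P$. In the same way, most $Z_j$ are close to $P'$. Both conclusions then hold for a {\it common} index $j$, which is absurd since $X_j$ and $Z_j$ anticommute.

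The encoding of two families as block diagonal unitaries in a triple tensor product, with spectral gap on the outer factors, is due to Ioana \cite[Section 5]{Io21}. Averaging over a commutant is standard; see \cite[Section 2]{dlS22} for related commutator inequalities. Our contribution is the choice of the two families and the comparison at a common index, which makes it unnecessary to determine the structure of $P$. To manage with two generators, we recover one of the spectral gap unitaries as $U_2^2$. A similar squaring device appears in \cite{LP26}.

\section{An explicit pair of unitaries with spectral gap}

We will repeatedly use that $\|[x,y]\|_2\leq 2\|x\|\,\|y\|_2$ and that, for unitaries $u,v$,
$$\|[u,y]\|_2=\|uyu^*-y\|_2=\|[u^*,y]\|_2,\qquad \|[uv,y]\|_2\leq\|[u,y]\|_2+\|[v,y]\|_2.$$
Fix an odd integer $n\geq3$. Put $\mathbb Z_n=\mathbb Z/n\mathbb Z$ and $\zeta=e^{2\pi i/n}$. Let $(e_j)_{j\in\mathbb Z_n}$ be the standard basis of $\mathbb C^n$ and $e_{j,j}$ the projection onto $\mathbb Ce_j$. Since $2$ is invertible in $\mathbb Z_n$, we can define $q:\mathbb Z_n\rightarrow\mathbb Z_n$ by $q(j)=j(3j+1)/2$. Define $F,D\in\U(n)$ by
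$$Fe_j=\frac1{\sqrt n}\sum_{l\in\mathbb Z_n}\zeta^{jl}e_l,\qquad De_j=\zeta^{q(j)}e_j.$$

The next lemma is a variant of the quantum Margulis expander of Gross and Eisert \cite{GE07}. Its proof is the classical argument for the relative property (T) of $\mathbb Z^2\rtimes\mathrm{SL}_2(\mathbb Z)$ (see \cite{Ma73,Bu91,Sh99}).

\begin{lemma}\label{gap}
Let $\mathcal B$ be a matrix algebra and $y\in\M n\otimes\mathcal B$. If $\|[F\otimes1,y]\|_2\leq\delta$ and $\|[D\otimes1,y]\|_2\leq\delta$, then $\|y-1\otimes y_0\|_2\leq80\delta$ for some $y_0\in\mathcal B$.
\end{lemma}

\begin{proof}
Let $Ce_j=\zeta^je_j$ and $Se_j=e_{j+1}$. We have $F^2e_j=e_{-j}$, $q(j+1)-q(j)=3j+2$ and $q(j)-q(-j)=j$. Evaluating on the basis vectors gives
\begin{gather*}
CSC^*=\zeta S,\qquad FCF^*=S^*,\qquad FSF^*=C,\\
DCD^*=C,\qquad DSD^*=\zeta^{-1}C^3S,\qquad C=DF^2D^*F^2.
\end{gather*}
The matrices $C^aS^b$, for $(a,b)\in\mathbb Z_n^2$, form an orthonormal basis of $\M n$. Up to scalars of modulus one, conjugation by $F$ and by $D$ permutes this basis according to the maps $\alpha(a,b)=(b,-a)$ and $\beta(a,b)=(a+3b,b)$, respectively.

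Write $y=\sum_{a,b}C^aS^b\otimes y_{a,b}$. After subtracting $1\otimes y_{0,0}$, we may assume that $y_{0,0}=0$, and we must show that $\|y\|_2\leq80\delta$. For $E\subset\mathbb Z_n^2$, put $\mu(E)=(\sum_{(a,b)\in E}\|y_{a,b}\|_2^2)^{1/2}$. Conjugation by $F\otimes 1$ or $D\otimes1$ moves $y$ by at most $\delta$, so
\begin{equation}\label{invariance}
|\mu(\alpha(E))-\mu(E)|\leq\delta\quad\text{and}\quad|\mu(\beta(E))-\mu(E)|\leq\delta,\quad\text{for every }E\subset\mathbb Z_n^2.
\end{equation}
Represent the elements of $\mathbb Z_n$ by the integers in $(-\frac n2,\frac n2)$, and let
$$E_1=\{(a,b)\mid |b|\geq n/8\},\qquad E_2=\{(a,b)\mid |a|\leq|b|<n/8,\ b\neq0\}.$$
Since $C=DF^2D^*F^2$, we have $\sum_{a,b}|\zeta^b-1|^2\|y_{a,b}\|_2^2=\|[C\otimes1,y]\|_2^2\leq(6\delta)^2$. On $E_1$ we have $|\zeta^b-1|\geq2\sin\frac\pi8>\frac34$. Thus $\mu(E_1)\leq8\delta$.

If $(a,b)\in E_2$, then $|a\pm3b|<\frac n2$. Hence on the sets $\beta^{-1}(E_2)$, $E_2$ and $\beta(E_2)$ the ratio $a/b$ lies in $[-4,-2]$, $[-1,1]$ and $[2,4]$, respectively. These three sets are therefore disjoint, and $\mu$ is at most $\|y\|_2/\sqrt3$ on one of them. By \eqref{invariance}, $\mu(E_2)\leq\|y\|_2/\sqrt3+\delta$.

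Finally, $E=E_1\cup E_2$ contains every non-zero $(a,b)$ with $|a|\leq|b|$, so $E\cup\alpha(E)$ contains every non-zero pair. Thus $\mu$ is at least $\|y\|_2/\sqrt2$ on $E$ or on $\alpha(E)$. By \eqref{invariance},
$$\frac{\|y\|_2}{\sqrt2}\leq\mu(E_1)+\mu(E_2)+\delta\leq\frac{\|y\|_2}{\sqrt3}+10\delta.$$
Since $\frac1{\sqrt2}-\frac1{\sqrt3}>\frac18$, we get $\|y\|_2\leq80\delta$.
\end{proof}

\section{Proofs of Theorems \ref{groups} and \ref{explicit}}

\subsection{Construction}
We keep the notation of the previous section.

\begin{construction}\label{constr}
Let $\mathcal B_n=\bigotimes_{j\in\mathbb Z_n}\M2$ and $M=\M n\otimes\mathcal B_n\otimes\M n=\M d$, where $d=n^22^n$.
\begin{enumerate}
\item Let $x_j,z_j\in\mathcal B_n$ be the matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ acting on the $j$-th factor. These self-adjoint unitaries satisfy $x_jz_j=-z_jx_j$, and $x_jz_l=z_lx_j$ for $j\neq l$.
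\item Put $X_j=1\otimes x_j\otimes1$ and $Z_j=1\otimes z_j\otimes1$.
\item Choose a square root $\lambda_j$ of $\zeta^{q(j)}$ for each $j$, and define unitaries in $M$ by
\begin{align*}
U_1&=F\otimes1\otimes1,& U_2&=\sum_{j\in\mathbb Z_n}\lambda_j\,e_{j,j}\otimes x_j\otimes1,\\
V_1&=1\otimes1\otimes F,& V_2&=\sum_{l\in\mathbb Z_n}\lambda_l\,1\otimes z_l\otimes e_{l,l}.
\end{align*}
\end{enumerate}
\end{construction}

\begin{lemma}\label{control}
For every $y\in M$ we have
$$\Big(\frac1n\sum_j\|[X_j,y]\|_2^2\Big)^{1/2}\leq641\max_{r=1,2}\|[U_r,y]\|_2.$$
The same inequality holds with $Z_j,V_r$ in place of $X_j,U_r$.
\end{lemma}

\begin{proof}
Let $\delta=\max_r\|[U_r,y]\|_2$. Since $U_2^2=D\otimes1\otimes1$ and $\|[U_2^2,y]\|_2\leq2\delta$, Lemma \ref{gap} gives $y'=1\otimes y_0$, with $y_0\in\mathcal B_n\otimes\M n$, such that $\|y-y'\|_2\leq160\delta$. As $[U_2,y']=\sum_j\lambda_je_{j,j}\otimes[x_j\otimes1,y_0]$, we get
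\begin{equation}\label{blocks}
\Big(\frac1n\sum_j\|[X_j,y']\|_2^2\Big)^{1/2}=\|[U_2,y']\|_2\leq321\delta.
\end{equation}
Replacing $y'$ by $y$ changes the left side by at most $320\delta$. For the second assertion, exchange the roles of the outer tensor factors.
\end{proof}

\subsection{Proof of Theorem \ref{explicit}}
We have $[U_r,V_s]=0$ unless $r=s=2$, and
\begin{equation}\label{commutator}
[U_2,V_2]=2\sum_j\lambda_j^2\,e_{j,j}\otimes x_jz_j\otimes e_{j,j}.
\end{equation}
Thus $\|[U_2,V_2]\|_2=2/\sqrt n$, which proves (1).

Let $\varepsilon$ be the maximum in (2), and recall that $M=p\M Np$. Since $U_1(1-p)=0$ and $\wt U_1$ is unitary, $\|1-p\|_{2,d}=\|(\wt U_1-U_1)(1-p)\|_{2,d}\leq\varepsilon$. Let $Q$ be the commutant of $\{\wt U_1,\wt U_2\}$ in $\M N$, and let $P=Q'$. Both are unital $*$-algebras, so they are spanned by their compact unitary groups $\mathcal U(Q)$ and $\mathcal U(P)$.

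Let $y\in\mathcal U(Q)$. Then $[U_r,pyp]=p[U_r-\wt U_r,y]p$, so $\|[U_r,pyp]\|_{2,d}\leq2\varepsilon$. Moreover,
$$[X_j,y]=[X_j,pyp]+X_jy(1-p)-(1-p)yX_j.$$
Applying Lemma \ref{control} to $pyp$ and using the Cauchy-Schwarz inequality, we obtain
$$\frac1n\sum_j\|yX_jy^*-X_j\|_{2,d}\leq641\cdot2\varepsilon+2\varepsilon=1284\varepsilon.$$
We integrate this with respect to the Haar probability measure of $\mathcal U(Q)$. The contractions $\wt X_j=\int_{\mathcal U(Q)}yX_jy^*\,\mathrm dy$ commute with $\mathcal U(Q)$, and thus
\begin{equation}\label{X}
\wt X_j\in P\qquad\text{and}\qquad\frac1n\sum_j\|\wt X_j-X_j\|_{2,d}\leq1284\varepsilon.
\end{equation}
Since $\wt V_1,\wt V_2\in Q$, every $y\in\mathcal U(P)$ commutes with $\wt V_1,\wt V_2$. By the same argument, the contractions $\wt Z_j=\int_{\mathcal U(P)}yZ_jy^*\,\mathrm dy$ satisfy
\begin{equation}\label{Z}
\wt Z_j\in P'\qquad\text{and}\qquad\frac1n\sum_j\|\wt Z_j-Z_j\|_{2,d}\leq1284\varepsilon.
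\end{equation}
Now $\wt X_j$ and $\wt Z_j$ commute, whereas $X_j$ and $Z_j$ are anticommuting unitaries of $M$. Therefore, for every $j$,
$$2=\|[X_j,Z_j]\|_{2,d}\leq2\|\wt X_j-X_j\|_{2,d}+2\|\wt Z_j-Z_j\|_{2,d}.$$
Averaging over $j$ and using \eqref{X} and \eqref{Z} gives $1\leq2568\varepsilon$. This proves (2). \qed

\subsection{Proof of Theorem \ref{groups}}
Let $n$ run through the odd integers at least $3$, and put $d_n=n^22^n$. Let $\pi_n:\mathbb F_k\rightarrow\U(d_n)$ be the homomorphism sending the first two free generators to $U_1,U_2$ and the others to $1$. Define $\sigma_n:\mathbb F_m\rightarrow\U(d_n)$ in the same way from $V_1,V_2$. By Theorem \ref{explicit}(1), $\|[\pi_n(g),\sigma_n(h)]\|_2\leq2|g||h|/\sqrt n$, where $|\cdot|$ is the word length. Hence the maps $\varphi_n(g,h)=\pi_n(g)\sigma_n(h)$ form an asymptotic homomorphism of $\Gamma=\mathbb F_k\times\mathbb F_m$.

Suppose that $\Gamma$ is flexibly HS-stable, and let $\rho_n:\Gamma\rightarrow\U(N_n)$ be the resulting homomorphisms. For $g\in\Gamma$ we have
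$$\|\rho_n(g)-p_n\rho_n(g)p_n\|_{2,d_n}\leq2\|1-p_n\|_{2,d_n}=2\sqrt{N_n/d_n-1}\rightarrow0,$$
and so $\|\rho_n(g)-\varphi_n(g)\|_{2,d_n}\rightarrow0$. Taking for $g$ the first two generators of each factor contradicts Theorem \ref{explicit}(2). \qed

\section{Proof of Theorem \ref{acm} and two complements}\label{last}

\subsection{Proof of Theorem \ref{acm}}
Let $n\geq3$ be odd. Define $f$ on the unit circle by $f(e^{2\pi it})=t$ for $t\in(-\frac12,\frac12]$. Put $H_r=f(U_r)$ and $K_r=f(V_r)$, and consider the contractions $A_n=H_1+iH_2$ and $B_n=K_1+iK_2$.

We have $[H_r,K_s]=0$ unless $r=s=2$. The projection $e=\sum_je_{j,j}\otimes1\otimes e_{j,j}$ has trace $\frac1n$ and commutes with $U_2$ and $V_2$. By \eqref{commutator}, the restrictions of $U_2$ and $V_2$ to the kernel of $e$ commute. Hence $[H_2,K_2]=[H_2,K_2]e$ and
$$\|[A_n,B_n]\|_2=\|[A_n,B_n^*]\|_2=\|[H_2,K_2]\|_2\leq\frac1{2\sqrt n}.$$

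Suppose that $[A',B']=[A',B'^*]=0$. Write $A'=H_1'+iH_2'$ and $B'=K_1'+iK_2'$, with $H_r',K_r'$ self-adjoint. Then each $H_r'$ commutes with each $K_s'$, so $\wt U_r=\exp(2\pi iH_r')$ commutes with $\wt V_s=\exp(2\pi iK_s')$. For self-adjoint $H,H'$ we have $\|e^{iH}-e^{iH'}\|_2\leq\|H-H'\|_2$, as one sees by differentiating $t\mapsto e^{itH}e^{i(1-t)H'}$. Thus $\|\wt U_r-U_r\|_2\leq2\pi\|A_n-A'\|_2$ and $\|\wt V_r-V_r\|_2\leq2\pi\|B_n-B'\|_2$. Theorem \ref{explicit}(2), with $N=d$, gives the conclusion for $c=1/(6000\pi)$. \qed

\begin{remark}
We also recover \cite[Corollary C]{Io21}. In a tracial ultraproduct $\prod_\omega\M{d_n}$, the pairs $U_1,U_2$ and $V_1,V_2$ generate commuting separable von Neumann algebras. These cannot lie in $\prod_\omega P_n$ and $\prod_\omega Q_n$, respectively, for commuting unital $*$-subalgebras $P_n,Q_n\subset\M{d_n}$. Otherwise, we could lift the generators to unitaries of $P_n$ and $Q_n$, contrary to Theorem \ref{explicit}(2).
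\end{remark}

The proofs of the main results are now complete. The rest of the note adapts the argument to two known stronger statements.

\subsection{Almost commutation in the operator norm}\label{operator}
As noted in \cite[Remark 1.8]{Io21}, Theorem \ref{groups} can be witnessed by maps which are asymptotically multiplicative in the operator norm. We obtain this by rotating the second family. The Jordan-Wigner matrices
$$\gamma=z_0z_1\cdots z_{n-1},\qquad x_j'=z_0\cdots z_{j-1}x_j\quad(0\leq j<n)$$
are pairwise anticommuting self-adjoint unitaries. So are the matrices $z_j'=i\gamma x_j'$. As before, $x_j'$ and $z_l'$ anticommute if $j=l$ and commute otherwise.

Let $O=(o_{l,j})$ be the sum of the entrywise real and imaginary parts of $F$. Since $F$ is a symmetric unitary and $F^2$ is real, $O$ is a real orthogonal matrix. Its entries satisfy $|o_{l,j}|\leq\sqrt{2/n}$. Hence $w_l=\sum_jo_{l,j}z_j'$ is a self-adjoint unitary and $\|[x_j',w_l]\|=2|o_{l,j}|\leq\sqrt{8/n}$. Keep $U_1,V_1$, and redefine $X_j=1\otimes x_j'\otimes1$, $Z_j=1\otimes z_j'\otimes1$ and
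$$U_2=\sum_j\lambda_j\,e_{j,j}\otimes x_j'\otimes1,\qquad V_2=\sum_l\lambda_l\,1\otimes w_l\otimes e_{l,l}.$$
The squares of $U_2$ and $V_2$ are unchanged. Since $O$ is orthogonal, we have $\sum_l\|[1\otimes w_l\otimes1,y]\|_2^2=\sum_j\|[Z_j,y]\|_2^2$ for all $y\in M$. Thus \eqref{blocks} and its analogue for $V_2$ remain true, and so does Lemma \ref{control}. The proof of Theorem \ref{explicit}(2) used only that lemma and the fact that $X_j,Z_j$ are anticommuting unitaries. Therefore the modified unitaries satisfy Theorem \ref{explicit}(2), together with
\begin{equation}\label{opnorm}
\|[U_r,V_s]\|\leq\sqrt{8/n},\quad\text{for }r,s\in\{1,2\}.
\end{equation}

\subsection{The local lifting property}
To treat arbitrary dilations, we replace Haar averaging by the standard form, as in \cite{Ro26,Io26,Ma26}. We then return to the commutant by the idea behind Uhlmann's theorem \cite{Uh76}.

We use the following facts from \cite{Ha75}. The standard bimodule $\mathrm L^2(\mathcal N)$ of a von Neumann algebra $\mathcal N$ contains a cone which is invariant under $\eta\mapsto u\eta u^*$ for all unitaries $u\in\mathcal N$. Each normal state $\phi$ is implemented by a unique vector $\eta_\phi$ of this cone, and $\|\eta_\phi-\eta_{\phi'}\|^2\leq\|\phi-\phi'\|$.

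\begin{proposition}\label{dilation}
Let $U_r,V_r\in M$ be as in Construction \ref{constr} or Subsection \ref{operator}. Let $\wt U_r,\wt V_r$ be unitaries on a Hilbert space $\mathcal K$ with $[\wt U_r,\wt V_s]=0$ for $r,s\in\{1,2\}$. If the four unitaries $\wt U_r\otimes U_r$, $\wt V_r\otimes V_r$ each move a unit vector $\xi\in\mathcal K\otimes\mathbb C^d$ by at most $\varepsilon$, then $\varepsilon\geq10^{-7}$.
\end{proposition}

\begin{proof}
Let $Q=\{\wt U_1,\wt U_2\}'\subset\mathbb B(\mathcal K)$, $P=Q'$ and $\mathcal N=Q\otimes M$, and identify $M$ with $1\otimes M$. Let $\eta\in\mathrm L^2(\mathcal N)=\mathrm L^2(Q)\otimes\mathrm L^2(M)$ be the vector of the cone which gives the same state on $\mathcal N$ as $\xi$. Since $\wt U_r$ commutes with $Q$, the vector of the cone corresponding to $(\wt U_r\otimes U_r)\xi$ is $U_r\eta U_r^*$. The two states are at distance at most $2\varepsilon$, so $\|[U_r,\eta]\|^2\leq2\varepsilon$. Apply Lemma \ref{control} to the coefficients of $\eta$ in an orthonormal basis of $\mathrm L^2(Q)$. Summing the squares gives
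$$\frac1n\sum_j\|[X_j,\eta]\|^2\leq641^2\sum_{r=1}^2\|[U_r,\eta]\|^2\leq1282^2\varepsilon.$$

Let $W:\mathrm L^2(\mathcal N)\rightarrow\mathcal K\otimes\mathbb C^d$ be the partial isometry which sends $a\eta$ to $a\xi$, for $a\in\mathcal N$, and vanishes on $(\mathcal N\eta)^\perp$. Let $R_j$ be right multiplication by $X_j$ on $\mathrm L^2(\mathcal N)$. Both maps are left $\mathcal N$-linear, so $\wt X_j=WR_jW^*$ is a contraction in $\mathcal N'=P\otimes1$. As $W^*\xi=\eta$, we have $(X_j-\wt X_j)\xi=W[X_j,\eta]$. Hence the numbers $a_j=\|(X_j-\wt X_j)\xi\|$ have average at most $1282\sqrt\varepsilon$. The same argument with $P\otimes M$ in place of $\mathcal N$ gives contractions $\wt Z_j\in P'\otimes1$, with the same bound for $b_j=\|(Z_j-\wt Z_j)\xi\|$.

The operators $\wt X_j,\wt Z_j$ commute with each other and with $M$. Thus both $X_jZ_j\xi$ and $Z_jX_j\xi$ lie within $a_j+b_j$ of $\wt X_j\wt Z_j\xi$. They are opposite unit vectors, so $a_j+b_j\geq1$. Averaging over $j$ gives $2564\sqrt\varepsilon\geq1$.
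\end{proof}

This recovers the theorem of \cite{Ro26,Io26,Ma26}. By \eqref{opnorm}, the modified unitaries define a $*$-homomorphism from $\mathrm C^*(\mathbb F_2\times\mathbb F_2)$ to $\prod_n\M{d_n}/\bigoplus_n\M{d_n}$. The local lifting property and Arveson's extension theorem would give unital completely positive maps $\psi_n:\mathrm C^*(\mathbb F_2\times\mathbb F_2)\rightarrow\M{d_n}$ with $\|\psi_n(g)-\varphi_n(g)\|\rightarrow0$. Here $g$ is any of the four generators and $\varphi_n(g)$ is the corresponding unitary. Let $\psi_n=T_n^*\theta_n(\cdot)T_n$ be a Stinespring dilation and put $\xi_n=d_n^{-1/2}\sum_l\overline{T_nv_l}\otimes v_l$, where $(v_l)$ is an orthonormal basis of $\mathbb C^{d_n}$. Then
$$\|(\overline{\theta_n(g)}\otimes\varphi_n(g))\xi_n-\xi_n\|^2=2-2\,\mathrm{Re}\,\tau(\psi_n(g)^*\varphi_n(g))\rightarrow0,$$
which contradicts Proposition \ref{dilation}.

\begin{thebibliography}{dlS22}

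\bibitem[BL18]{BL18} O. Becker and A. Lubotzky, {\it Group stability and property (T)}, J. Funct. Anal. {\bf 278} (2020), 108298.

\bibitem[Bu91]{Bu91} M. Burger, {\it Kazhdan constants for $\mathrm{SL}(3,\mathbb Z)$}, J. Reine Angew. Math. {\bf 413} (1991), 36--67.

\bibitem[dlS22]{dlS22} M. de la Salle, {\it Spectral gap and stability for groups and non-local games}, J. \'Ec. polytech. Math. {\bf 12} (2025), 1417--1444. Numbering as in arXiv:2204.07084.

\bibitem[Gl10]{Gl10} L. Glebsky, {\it Almost commuting matrices with respect to normalized Hilbert-Schmidt norm}, preprint, arXiv:1002.3082.

\bibitem[GE07]{GE07} D. Gross and J. Eisert, {\it Quantum Margulis expanders}, Quantum Inf. Comput. {\bf 8} (2008), 722--733; arXiv:0710.0651.

\bibitem[Ha75]{Ha75} U. Haagerup, {\it The standard form of von Neumann algebras}, Math. Scand. {\bf 37} (1975), 271--283.

\bibitem[Ha07]{Ha07} M. B. Hastings, {\it Random unitaries give quantum expanders}, Phys. Rev. A {\bf 76} (2007), 032315.

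\bibitem[Io21]{Io21} A. Ioana, {\it Almost commuting matrices and stability for product groups}, J. Eur. Math. Soc. {\bf 27} (2025), 4027--4068. Numbering as in arXiv:2108.09589v1.

\bibitem[Io26]{Io26} A. Ioana, {\it Failure of the local lifting property for $C^*(\mathbb F_2\times\mathbb F_2)$}, preprint, arXiv:2611.36797.

\bibitem[LP26]{LP26} {\it A separable $C^*$-algebra with the local lifting property but without the lifting property}, preprint, arXiv:2612.20821.

\bibitem[Ma26]{Ma26} Y. Ma, {\it Failure of the local lifting property for the product of two free groups}, preprint, arXiv:2612.03988.

\bibitem[Ma73]{Ma73} G. A. Margulis, {\it Explicit constructions of expanders}, Problemy Peredachi Informatsii {\bf 9} (1973), no. 4, 71--80.

\bibitem[Ro69]{Ro69} P. Rosenthal, {\it Are almost commuting matrices near commuting matrices?}, Amer. Math. Monthly {\bf 76} (1969), 925--926.

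\bibitem[Ro26]{Ro26} J. Roydor, {\it $C^*(\mathbb F_2\times\mathbb F_2)$ fails the local lifting property}, preprint, arXiv:2611.31147.

\bibitem[Sh99]{Sh99} Y. Shalom, {\it Bounded generation and Kazhdan's property (T)}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 90} (1999), 145--168.

\bibitem[Uh76]{Uh76} A. Uhlmann, {\it The ``transition probability'' in the state space of a $*$-algebra}, Rep. Math. Phys. {\bf 9} (1976), 273--279.

\end{thebibliography}

\end{document}
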